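\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\epem}{$\mathrm{e}^+\mathrm{e}^-$}
\newcommand{\q}{\mathrm{q}}
\newcommand{\qb}{\overline{\mathrm{q}}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{titlepage}
\vspace{25mm}
\begin{center}
{\Large\bf Colour singlet gluon systems behind a rapidity gap in \epem-annihilation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20mm}

\noindent{\bf Abstract:}\\
A gluon system can hadronize by itself only if it is a colour singlet. Friberg, Gustafson and H\"akkinen modelled this with a probability $1/8$, and proposed a rapidity gap as the signal. We derive the singlet probability from the leading logarithmic soft gluon cascade, with exact colour, exact angles and any number of gluons. Let $P$ be the probability that a gap of width $\Delta$ between a gluon jet and the $\q\qb$ pair contains no partons. Let $P_1$ be the probability that, in addition, the gluon side is a singlet. We prove that, to all orders,
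\[
P_1\le\frac{2}{N_c^2-2}\;\frac{1-P}{e^{2\Delta}-1}.
\]
The bound is independent of the length of the cascade and of its cutoffs. It follows from a stronger inequality, in which the same constant is the best possible.

At fixed cutoffs we also solve the evolution for wide gaps. The singlet fraction $P_1/P$ then tends to 0 if $(N_c\alpha_s/\pi)\ln(k_{\max}/k_0)\le1$, and to 1 otherwise, where $k_{\max}$ and $k_0$ are the first and last scales of the cascade. It never tends to $1/8$.
\end{titlepage}

\section{Introduction}

With infinitely many colours, the partons in $\mathrm{e}^+\mathrm{e}^-\to\q\qb\g\ldots\g$ form one chain, and a string follows this chain from the quark to the antiquark. With three colours some of the gluons can form a singlet of their own. They may then hadronize as a closed string, detached from the rest of the event.

Friberg, Gustafson and H\"akkinen~\cite{fgh} suggested a way to see such systems. One tags a quark and an antiquark moving to the same side, and looks for a rapidity gap between them and the recoiling gluons. In their models a change of connection which shortens the string is accepted with probability $1/8$. They noted that gluons with a common gluon parent must be excepted, but regarded this case as rare at the end of the cascade. The models gave 3.5 to 7 times more gap events than the ordinary cascade.

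Gaps in gluon jets were later measured at LEP. The data disfavoured several reconnection models~\cite{lep}, while DELPHI reported an excess of neutral leading systems~\cite{delphi}. Newer models use SU(3) multiplet weights~\cite{cs} or soft gluon exchange between clusters~\cite{gkps}. They remain models of the final connection.

Less is known about the singlet probability in QCD itself. Bjorken, Brodsky and Lu~\cite{bbl} and Ellis and Ross~\cite{er} calculated the production of two separated singlets at lowest order, and found a fall-off like $e^{-2\Delta}$. Wang, Gustafson and Xie~\cite{wgx} treated any number of gluons to order $1/N_c^2$. Ochs and Shimada~\cite{os} estimated the total gap rate from the Sudakov form factor. Gap rates have been resummed numerically at $N_c=3$~\cite{hu}. Recently Chargeishvili~\cite{ch} has evolved colour states of up to fifteen gluons exactly, and computed singlet probabilities for individual multi-parton events.

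We know of no result on the singlet gap rate which holds for all multiplicities and to all orders. The lowest order is not a safe guide. Each further gluon offers new ways to form a singlet, and the number of colour dipoles grows exponentially along the cascade~\cite{mm}. A singlet also escapes the Sudakov suppression which acts on an octet.

We shall answer three questions:
\begin{itemize}
\item How does the colour representation of a parton system behind a gap change during the cascade?
\item How large can the singlet probability become?
\item Does a constant singlet fraction, such as $1/8$, describe events with a wide gap?
\end{itemize}
The first is answered by the exact balance equation~(\ref{e:balance}). The second is answered by the inequality~(\ref{e:main}), which is our main result. The answer to the third is no, as shown in Eq~(\ref{e:limit}). All results are analytic. They concern the leading logarithmic cascade with massless partons, and the gap is a gap between partons.

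\section{Interface between the cascade and the hadrons}
\label{s:interface}

We write $N=N_c\ge3$, and call the adjoint representation the octet for every $N$. Choose an axis, with rapidity $y$ and azimuth $\phi$. The gap is the region $0\le y\le\Delta$. Side $A$ is $y<0$ and side $B$ is $y>\Delta$. In the selection of ref~\cite{fgh} the quark and the antiquark are on side $B$.

Let $T_i^a$ be the colour charge of parton $i$, and let $T_A^a$ and $T_B^a$ be the total charges of the two sides. If the gap is empty, $T_A+T_B$ annihilates the state. Side $A$ is then in a representation $R$ exactly when side $B$ is in $\overline R$. We denote the projector on such states by $\Pi_R$, and the Casimir eigenvalue by $C_R$. It will be important that $\Pi_R$ can be regarded as acting on either one of the two sides.

Let $P_R$ be the probability that the gap is empty and that side $A$ is in the representation $R$. The gap fraction is $P=\sum_RP_R$.

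String configurations do not correspond to orthogonal colour states~\cite{fgh,wgx}, but the singlet probability $P_1$ has no such ambiguity. It also limits the confinement mechanism. For given parton momenta, the outcome that the two sides hadronize separately is described by an operator $0\le E\le1$ in colour space. Assume that in this outcome no colour is carried across the gap. Hadrons are colourless, so $E$ must vanish on all states with $R\ne1$. Thus $E=\Pi_1E\Pi_1\le\Pi_1$, and
\begin{equation}
P_{\rm isolated}\le P_1 .
\label{e:iso}
\end{equation}
This holds whether the connection is chosen at random or short strings are favoured. Equality holds if a singlet behind the gap is always isolated. Ordinary string breaking in the gap and non-perturbative gluon exchange do carry colour across it, and are not counted in Eq~(\ref{e:iso}).

\section{The cascade}

\subsection{Evolution with exact colour}

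We use the standard evolution of the colour density matrix for soft gluons which are strongly ordered in hardness~\cite{evol}. It sums all powers of
\begin{equation}
t=\int_{k_0}^{k_{\max}}\frac{2\alpha_s(k)}{\pi}\frac{dk}{k}
\end{equation}
at fixed $\Delta$, including the non-global logarithms~\cite{ngl}. It involves neither angular ordering nor an expansion in $1/N$.

The derivatives of a gluon momentum with respect to $y$ and $\phi$, divided by $k_\perp$, are two orthonormal polarization vectors. In this basis the eikonal current is $2/k_\perp$ times
\begin{equation}
\mathbf J^a=\sum_iT_i^a\,\nabla g_i,\qquad
g_i=\tfrac12\ln\left[\cosh(y-y_i)-\cos(\phi-\phi_i)\right],
\end{equation}
where $\nabla=(\partial_y,\partial_\phi)$. Both components are hermitian.

Put $d\mu=dy\,d\phi/2\pi$. Let $\rho_n$ be the density matrix for the hard partons and $n$ soft gluons. It is supported on overall colour singlets, and satisfies
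\begin{equation}
\frac{d\rho_n}{dt}=\big(\mathbf J^a\rho_{n-1}\cdot\mathbf J^b\big)
-\frac12\Big\{\int d\mu\,\mathbf J^a\!\cdot\mathbf J^a,\;\rho_n\Big\}.
\label{e:evol}
\end{equation}
In the first term the currents are evaluated in the direction of the new gluon, and $a,b$ are its colour indices in the amplitude and the conjugate amplitude. All coloured partons are outgoing. The Coulomb phase is therefore proportional to $\sum_{i<j}T_i\cdot T_j$, which is a number, and it cancels.

We keep only the configurations with an empty gap, and write
\[
\av{O}=\sum_n\int d\mu_1\cdots d\mu_n\,\tr(O\rho_n).
\]
Thus $P_R=\av{\Pi_R}$. The hard partons lie outside the gap, so that $P(0)=1$.

\subsection{Colour multipoles}

We map each side onto a unit disc by
\begin{equation}
z=e^{y+i\phi}\quad\mbox{on }A,\qquad z=e^{\Delta-y+i\phi}\quad\mbox{on }B,
\end{equation}
and put $\eps=e^{-\Delta}$. The colour multipoles are the hermitian operators
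\begin{equation}
X_\alpha^a=\sum_{i\in{\rm side}}{\rm Re}(z_i^m)\,T_i^a
\qquad\mbox{or}\qquad
X_\alpha^a=\sum_{i\in{\rm side}}{\rm Im}(z_i^m)\,T_i^a .
\end{equation}
The label $\alpha$ specifies the side, the order $m=1,2,\ldots$, and the choice of real or imaginary part. We abbreviate $X^aX^a$ by $X^2$, and $X^aOX^a$ by $XOX$. The idea of describing colour transitions by multipoles is borrowed from quarkonium physics~\cite{peskin}. Here we keep all orders $m$, so nothing is approximated.

From the series for the logarithm,
\begin{equation}
g_i=\frac{|y-y_i|-\ln2}{2}-\sum_{m\ge1}\frac{e^{-m|y-y_i|}}{m}\cos m(\phi-\phi_i).
\end{equation}
Let $\mathbf e=(1,0)$. For $y\ge0$ the current of side $A$ is $\frac12T_A\mathbf e+\mathbf j_A$. For $y\le\Delta$ the current of side $B$ is $-\frac12T_B\mathbf e+\mathbf j_B$. Here
\begin{equation}
\mathbf j_A=\sum_{\alpha\in A}e^{-my}\,\mathbf u_\alpha X_\alpha,\qquad
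\mathbf j_B=\sum_{\alpha\in B}e^{-m(\Delta-y)}\,\mathbf u_\alpha X_\alpha .
\label{e:j}
\end{equation}
On side $A$, $\mathbf u_\alpha=(\cos m\phi,\sin m\phi)$ for the real part and $(\sin m\phi,-\cos m\phi)$ for the imaginary part. On side $B$ the first component has the opposite sign. The vector $\mathbf e$ and all the $\mathbf u_\alpha$ are orthonormal with respect to $\int d\phi/2\pi$. This includes two multipoles of equal order on opposite sides, whose scalar product is $\pm\cos2m\phi$ or $\pm\sin2m\phi$.

Inside the gap colour conservation gives $\mathbf J=T_A\mathbf e+\mathbf j_A+\mathbf j_B$. The rate for emission into the gap is therefore
\begin{equation}
\Gamma=\int_{\rm gap}d\mu\,\mathbf J^a\!\cdot\mathbf J^a
=\Delta\,T_A^2+\sum_\alpha\frac{1-\eps^{2m}}{2m}\,X_\alpha^2 .
\label{e:gamma}
\end{equation}
Each term commutes with every $\Pi_R$.

For emission into side $B$ we use $\frac12T_A=-\frac12T_B$ to obtain
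\begin{equation}
\mathbf J=\mathbf I_B+\mathbf j_A,\qquad
\mathbf I_B=\sum_{i\in B}T_i\,\nabla\ln|z-z_i| .
\label{e:split}
\end{equation}
The first term acts only on $B$, and the second only on $A$. For any operator $O$ which does not depend on the direction of the emission, Eq~(\ref{e:j}) gives
\begin{equation}
\int_Bd\mu\;\mathbf j_A^a\cdot O\,\mathbf j_A^a=\sum_{\alpha\in A}\frac{\eps^{2m}}{2m}\,X_\alpha OX_\alpha .
\label{e:cross}
\end{equation}
Eqs~(\ref{e:split}) and~(\ref{e:cross}) also hold with $A$ and $B$ interchanged.

\subsection{Cutoffs}

To make the cascade well defined we introduce two cutoffs, in the real and the virtual terms alike. In $\mathbf I_A$ and $\mathbf I_B$ we replace $\ln|z-z_i|$ by $\frac12\ln(|z-z_i|^2+\delta^2)$. We also switch off the emission into a side when it contains $n_{\max}$ partons. Here $\delta>0$ is arbitrarily small and $n_{\max}\ge3$ is arbitrarily large.

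The colour spaces are then finite dimensional, and the emission densities are bounded with respect to $d^2z$. The operator $\Gamma$ grows only logarithmically when a parton approaches the gap, so all expectation values below are finite. The inequalities in Section~\ref{s:colour} contain neither $\delta$ nor $n_{\max}$. They consequently hold also in any limit where the cutoffs are removed.

\section{Colour structures and transitions across the gap}
\label{s:colour}

\subsection{A sum rule for octet states}

We first ask how often a multipole can turn an octet into a singlet. Counting states in $8\otimes8$ would suggest $1/64$, and the reconnection rule suggests $1/8$. The following statement holds for any number of partons.

\medskip\noindent{\bf Lemma.} {\em Let $X^a=\sum_ix_iT_i^a$, with real $x_i$, act on an arbitrary parton system. Let $\Pi_1$ and $\Pi_8$ project this system on singlets and octets. Then}
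\begin{equation}
X\Pi_1X\le\frac{2}{N^2-2}\;\Pi_8X^2 .
\label{e:lemma}
\end{equation}

\noindent{\em Proof.} Both sides are invariant under colour rotations. Both vanish on representations other than the octet, since $X^a$ maps a singlet into an octet. By Schur's lemma it is enough to compare their traces over an arbitrary octet multiplet $\psi_b$, $b=1,\ldots,N^2-1$, written in the standard adjoint basis.

Decompose the tensor $\Phi_{ab}=X^a\psi_b$ according to its two adjoint indices, and let $p_R\ge0$ be the squared norm of the component $R$. The traces to be compared are
\[
\sum_b\av{\psi_b|X\Pi_1X|\psi_b}=p_1,\qquad
\sum_b\av{\psi_b|X^2|\psi_b}=\sum_Rp_R\equiv p .
\]
Consider three maps acting on the indices,
\[
(K\Phi)_{ab}=\delta_{ab}\Phi_{cc},\qquad
(\sigma\Phi)_{ab}=\Phi_{ba},\qquad
(H\Phi)_{ab}=f^{ace}f^{bde}\Phi_{cd}.
\]
The map $H$ is minus the product of two adjoint generators, and equals $N-C_R/2$. The eigenvalues are
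\begin{center}
\begin{tabular}{c|cccccc}
$R$ & $1$ & $8_a$ & $8_s$ & $10,\overline{10}$ & $27$ & $0$\\ \hline
$C_R$ & $0$ & $N$ & $N$ & $2N$ & $2N+2$ & $2N-2$\\
$K$ & $N^2-1$ & $0$ & $0$ & $0$ & $0$ & $0$\\
$\sigma$ & $1$ & $-1$ & $1$ & $-1$ & $1$ & $1$\\
$H$ & $N$ & $N/2$ & $N/2$ & $0$ & $-1$ & $1$
\end{tabular}
\end{center}
The representations are named by their dimensions for $N=3$, where the last one is absent.

Since $X$ is linear in the charges, $[X^a,X^c]=if^{ace}W^e$ with $W^e=\sum_ix_i^2T_i^e$. In particular $f^{ace}X^aX^c=\frac{iN}{2}W^e$. Summing over all indices we get
\begin{align*}
\av{\Phi|K-\sigma|\Phi}&=\av{\psi_a|[X^a,X^c]|\psi_c}=if^{ace}\av{\psi_a|W^e|\psi_c},\\
\av{\Phi|H|\Phi}&=f^{bde}\av{\psi_b|f^{ace}X^aX^c|\psi_d}=\tfrac{iN}{2}f^{bde}\av{\psi_b|W^e|\psi_d}.
\end{align*}
Hence $K-\sigma-2H/N$ has zero expectation value in $\Phi$. Inserting the eigenvalues gives the sum rule
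\begin{equation}
(N^2-4)\,p_1+p_{10}+p_{\overline{10}}
=2p_{8_s}+\Big(1-\frac2N\Big)p_{27}+\Big(1+\frac2N\Big)p_0 .
\end{equation}
The right hand side is at most $2(p-p_1)$. Therefore $(N^2-2)p_1\le2p$. \hfill$\Box$

\medskip
For three colours the constant is $2/7$. It is reached by an octet $\q\qb$ pair. For this pair $\tr(T_\q\Pi_1T_\q)=C_F$ is shared among $N^2-1$ states, and $\Pi_1T_{\qb}=-\Pi_1T_\q$. On the octet we thus have
\begin{equation}
X\Pi_1X=\frac{(x_\q-x_{\qb})^2}{2N},\qquad
(T_\q-T_{\qb})^2=4C_F-N=\frac{N^2-2}{N},
\label{e:pair}
\end{equation}
which gives equality in Eq~(\ref{e:lemma}) for $x_\q=-x_{\qb}$.

\subsection{The balance equation}

Consider the real and virtual emissions into side $B$. We let $\Pi_R$ act on side $A$, which does not receive the new gluon. By Eq~(\ref{e:evol}) the contribution to $dP_R/dt$ is the expectation value of
\[
\int_Bd\mu\Big(\mathbf J^a\!\cdot\Pi_R\mathbf J^a-\tfrac12\{\mathbf J^a\!\cdot\mathbf J^a,\Pi_R\}\Big)
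=-\tfrac12\int_Bd\mu\,\big[\mathbf J^a,[\mathbf J^a,\Pi_R]\big].
\]
The current $\mathbf I_B$ commutes with both $\Pi_R$ and $\mathbf j_A$, because it acts on other partons. We can therefore replace $\mathbf J$ by $\mathbf j_A$ in the double commutator. The interference between the two sides, which is of first order in $\eps$, has cancelled exactly between the real and the virtual terms. What remains is given by Eq~(\ref{e:cross}).

For emissions into side $A$ we let $\Pi_R$ act on side $B$ and argue in the same way. Adding the loss from Eq~(\ref{e:gamma}) we find
\begin{align}
\frac{dP_R}{dt}={}&-\Delta\,C_RP_R-\sum_\alpha\frac{1-\eps^{2m}}{2m}\av{\Pi_RX_\alpha^2}\nonumber\\
&+\sum_\alpha\frac{\eps^{2m}}{2m}\big\langle\theta_\alpha\big(X_\alpha\Pi_RX_\alpha-\Pi_RX_\alpha^2\big)\big\rangle .
\label{e:balance}
\end{align}
Here $\theta_\alpha=1$, unless the side opposite to $\alpha$ contains $n_{\max}$ partons, in which case $\theta_\alpha=0$. In the term $X_\alpha\Pi_RX_\alpha$ the projector acts on the same side as $X_\alpha$. The sum over $R$ gives
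\begin{equation}
-\frac{dP}{dt}=\Delta\sum_RC_RP_R+\sum_\alpha\frac{1-\eps^{2m}}{2m}\av{X_\alpha^2}.
\label{e:total}
\end{equation}

We see that the representation changes only when a multipole on one side radiates into the other side. The same multipole also radiates into the gap, and the two rates are in the fixed ratio $\eps^{2m}:(1-\eps^{2m})$. The equations are not closed, since the multipole moments are unknown. These moments can however be eliminated.

\subsection{The singlet probability}

\noindent{\bf Theorem 1.} {\em For any initial parton state, any $\Delta>0$ and any $t\ge0$,}
\begin{equation}
P_1(t)\le P_1(0)+b\,\Big[1-P(t)-\Delta\int_0^tds\sum_RC_RP_R(s)\Big],
\label{e:main}
\end{equation}
{\em where}
\begin{equation}
b=\frac{2}{N^2-2}\;\frac{1}{e^{2\Delta}-1}.
\label{e:b}
\end{equation}
{\em For each $N$ and $\Delta$ this is the smallest constant for which Eq~(\ref{e:main}) is true, even if only initial $\q\qb\g$ states are considered.}

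\medskip\noindent{\em Proof.} Take $R=1$ in Eq~(\ref{e:balance}), omit the negative terms, and use the Lemma. Since $\eps^{2m}/(1-\eps^{2m})\le1/(e^{2\Delta}-1)$ for all $m\ge1$,
\[
\frac{dP_1}{dt}\le\frac{2}{N^2-2}\sum_\alpha\frac{\eps^{2m}}{2m}\av{X_\alpha^2}
\le b\sum_\alpha\frac{1-\eps^{2m}}{2m}\av{X_\alpha^2}.
\]
By Eq~(\ref{e:total}) the last sum equals $-dP/dt-\Delta\sum_RC_RP_R$. Integration gives Eq~(\ref{e:main}).

To see that $b$ cannot be lowered, put the gluon at $z=0$ on side $A$, and the quark and antiquark at $z=\pm d$ on side $B$, with $0<d<1$. The non-zero multipoles are $d^m(T_\q-T_{\qb})$ for odd $m$ and $d^mT_B$ for even $m$. By Eq~(\ref{e:pair}) the derivatives of $P_1$ and of the square bracket at $t=0$ are
\begin{equation}
\frac1N\,{\rm artanh}(\eps^2d^2)
\quad\mbox{and}\quad
\sum_{m\ge1}\frac{(1-\eps^{2m})d^{2m}}{2m}\times
\begin{cases}(N^2-2)/N,&m\mbox{ odd},\\ N,&m\mbox{ even}.\end{cases}
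\label{e:slopes}
\end{equation}
Their ratio tends to $b$ as $d\to0$. \hfill$\Box$

\medskip
Now start from $\q\qb\g$, with the gluon alone on side $A$. Then $P_1(0)=0$, and the inequality in the abstract follows:
\begin{equation}
P_1\le b\,(1-P).
\label{e:simple}
\end{equation}
Side $A$ now contains only gluons, and every non-singlet representation of a gluon system has $C_R\ge N$. Thus we also have
\begin{equation}
P_1(t)\le b\,\Big[1-P(t)-N\Delta\int_0^tds\,\big(P(s)-P_1(s)\big)\Big].
\label{e:refined}
\end{equation}
Apart from $P_1$ itself, this contains only the ordinary gap fraction. If $P$ were equal to the Sudakov factor $e^{-N\Delta t}$, the terms without $P_1$ in the bracket would cancel. Singlets can be produced only to the extent that the gap fraction deviates from this factor.

The inequalities are linear, so they can be averaged over any sample of hard configurations. Singlets made in a hard four-parton process, as in refs~\cite{bbl,er}, enter through $P_1(0)$.

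They also survive the addition of any colour conserving process which acts on one side only, such as a hard collinear splitting or $\g\to\q\qb$ within the jet. Such a process commutes with $\Pi_R$ taken on the other side. If the gap stays empty it does not change any $P_R$. If it puts a parton in the gap it can only lower $P_1+bP$.

\subsection{Other representations}

Suppose that side $A$ starts in the representation $R_0$. Let $\ell(R)$ be the smallest number of octets which must be added to $R_0$ to obtain $R$, and put $F=\sum_R\eps^{-2\ell(R)}\Pi_R$. A multipole changes $\ell$ by at most one unit, so $X_\alpha FX_\alpha\le\eps^{-2}FX_\alpha^2$. Furthermore $\eps^{2m}(\eps^{-2}-1)\le1-\eps^{2m}$. Eq~(\ref{e:balance}) then shows that $\av F$ cannot increase, and hence
\begin{equation}
\sum_Re^{2\Delta\,\ell(R)}\,P_R(t)\le1 .
\label{e:allreps}
\end{equation}
Every step away from the initial representation costs a factor $e^{-2\Delta}$, however long the cascade is. This is a quantitative form of colour coherence, valid with all non-global logarithms included.

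\section{Wide gaps}
\label{s:wide}

For the initial state $\q\qb\g$ we can go beyond a bound. We let $\Delta\to\infty$ and keep $z_\g$ and $z_\q\ne z_{\qb}$ fixed. In this section the cutoffs are also fixed, and the constants in the error terms may depend on them.

Let $\LL_0$ generate the cascade in which the two sides evolve independently. Each side radiates into itself with its current $\mathbf I$, and has the loss operator $\sum_\alpha X_\alpha^2/2m$, summed over its own multipoles. Expressed in the variables $z$, this generator does not depend on $\Delta$. We define the survival factors
\begin{equation}
S_8(t)=\tr e^{t\LL_0}\rho(0),\qquad
S_1(t)=\int_{|z|<1}\frac{d^2z}{\pi}\,\tr e^{t\LL_0}\rho_z .
\end{equation}
Here the trace includes the sum over configurations, and $\rho_z$ is the normalized state $(\q\qb)_1(\g\g)_1$ with the second gluon at the point $z$ on side $A$. Both factors equal 1 at $t=0$ and are non-increasing. They are strictly positive, because the term without further emissions is positive.

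\medskip\noindent{\bf Theorem 2.} {\em As $\Delta\to\infty$, uniformly for $t$ in any bounded interval,}
\begin{align}
P_1&=\frac{|z_\q-z_{\qb}|^2}{4N^2}\,\frac{e^{-2\Delta}}{\Delta}\,\big(1-e^{-N\Delta t}\big)\,S_1(t)\,[1+o(1)],
\label{e:as1}\\
P-P_1&=e^{-N\Delta t}\,[S_8(t)+O(\eps)]+O(\eps^2e^{-N\Delta t/2})+O(\eps^3).
\label{e:as8}
\end{align}

\noindent{\em Proof.} We use the trace norm, integrated and summed over configurations. By Eqs~(\ref{e:gamma}) and~(\ref{e:split}) the full generator is
\[
\LL=\LL_0-\tfrac{\Delta}{2}\{T_A^2,\,\cdot\,\}+\LL_1+\LL_2 .
\]
Here $\LL_1$ contains the real and virtual interference between $\mathbf I$ and $\mathbf j$. The term $\LL_2$ contains the real and virtual emissions quadratic in $\mathbf j$, and the part of Eq~(\ref{e:gamma}) proportional to $\eps^{2m}$.

With the cutoffs, $\int d\mu\,\|\mathbf I\|^2$ over a side is bounded and $\int d\mu\,\|\mathbf j\|^2=O(\eps^2)$. By the Schwarz inequality $\|\LL_1\|=O(\eps)$. Likewise $\LL_2$ is $\eps^2$ times a fixed bounded operator, up to $O(\eps^3)$. The evolution $e^{t\LL_0}$ is completely positive and does not increase the trace, so it does not increase the norm. It is strongly continuous, since the only unbounded part of $\LL_0$ is a loss matrix which is finite for each configuration.

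Split $\rho$ into its finitely many blocks $\Pi_R\rho\Pi_{R'}$. The generator $\LL_0$ preserves the labels $(R,R')$, and the Casimir term multiplies a block by $e^{-\Delta(C_R+C_{R'})t/2}$. All blocks except $(1,1)$ are therefore damped at least like $e^{-N\Delta t/2}$. Each term in $\LL_1$ changes at most one of the two labels.

Now expand in $\LL_1+\LL_2$, starting from the block $(8,8)$. The Dyson series converges, since the perturbation is bounded. We list the ways to reach $(1,1)$, with the notation $\tau=\min(t,1/\Delta)$.

(i) One insertion of $\LL_2$. The leading part comes from the real emission with $m=1$. In the initial state only the $\q\qb$ pair can contribute, since the multipoles of a single gluon are proportional to $T_A$. We have $e^{-(\Delta-y)}=\eps|z|$ and $|z|^2d\mu=d^2z/2\pi$ on side $A$, and the two vectors $\mathbf u_\alpha$ are orthonormal at each point. Eq~(\ref{e:pair}) then shows that $\rho_z$ is produced at the rate
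\[
\eps^2\,\frac{|z_\q-z_{\qb}|^2}{4N}\,\frac{d^2z}{\pi}.
\]
An insertion at time $s$ is preceded by the damping $e^{-N\Delta s}$, and there is no such damping after it. The contribution is thus
\[
\eps^2\,\frac{|z_\q-z_{\qb}|^2}{4N}\int_0^tds\,e^{-N\Delta s}f(s,t),
\]
where $f$ is continuous, independent of $\Delta$, and satisfies $f(0,t)=S_1(t)$. The weight is concentrated at $s$ of order $1/\Delta$ or less. By uniform continuity we obtain the expression in Eq~(\ref{e:as1}), which is of size $\eps^2\tau$.

(ii) Two insertions of $\LL_1$. One insertion cannot reach $(1,1)$, so the state is damped until the second one. The contribution is at most a constant times $\eps^2\int_0^tds\,s\,e^{-N\Delta s/2}=O(\eps^2\tau^2)$.

(iii) All remaining terms. Their sum is $O(\eps^3t)$.

Both (ii) and (iii) are $o(\eps^2\tau)$, which proves Eq~(\ref{e:as1}).

For $P-P_1$ we need the blocks $(R,R)$ with $R\ne1$. The zeroth order gives $e^{-N\Delta t}S_8$. One insertion of $\LL_1$ contributes to the trace only if it stays in $(8,8)$, and gives $O(\eps\,e^{-N\Delta t})$. With one $\LL_2$ or two $\LL_1$ the state never passes through $(1,1)$, so these terms are $O(\eps^2e^{-N\Delta t/2})$. The rest is $O(\eps^3)$. \hfill$\Box$

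\medskip
For fixed $t>0$ we compare $e^{-N\Delta t}$ with $e^{-2\Delta}/\Delta$ and conclude that
\begin{equation}
\lim_{\Delta\to\infty}\frac{-\ln P}{\Delta}=\min(Nt,2),\qquad
\lim_{\Delta\to\infty}\frac{P_1}{P}=
\begin{cases}0,&Nt\le2,\\ 1,&Nt>2.\end{cases}
\label{e:limit}
\end{equation}
For a fixed coupling the transition is at $(N\alpha_s/\pi)\ln(k_{\max}/k_0)=1$. Its position does not depend on the cutoffs or on the directions of the hard partons. That singlets eventually dominate a wide gap is familiar from jet production in hadron collisions~\cite{had}. In the present case the singlet starts with a power suppression, and it takes over only if the cascade is long enough.

Theorem 2 is a statement about the leading logarithmic equation. We have not shown that its errors are uniform when the cutoffs are removed. Corrections of the type $\alpha_s\Delta$ and $\alpha_s\Delta^2$, without the soft logarithm, lie outside this equation and will matter for very wide gaps.

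\section{Results}

We now return to the signal proposed in ref~\cite{fgh}. Suppose that the gluons on side $A$ form one segment of the colour chain, with at least two members. Two dipoles then cross the gap. Reconnecting them isolates the gluons, and for a wide gap it lowers the string length measure $\lambda$ by about $2\Delta$. The soft reconnection model accepts this change with probability $1/8$, whatever the value of $\Delta$.

Eq~(\ref{e:split}) shows why this fails. The value $1/8$ belongs to gluons emitted independently from the quark line. Behind a gap, the current which reaches across from the other side is of order $e^{-\Delta}$, while the current of the gluon system itself is not suppressed. The common gluon parent, which the soft model neglects as a rare exception, is the normal case in the events selected by the signal.

The size of the bound is shown in Table~\ref{t:b}. By Eq~(\ref{e:simple}), a singlet fraction $P_1/P=1/8$ requires $P\le8b/(1+8b)$. By Eq~(\ref{e:iso}) the same restriction applies to the fraction of isolated systems, in every mechanism which does not carry colour across the gap.

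\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\Delta$ & Upper limit $b$ on $P_1$ & $P_1/P=1/8$ is excluded if $P$ exceeds\\
\hline
1   & $4.5\cdot10^{-2}$ & 0.27\\
1.5 & $1.5\cdot10^{-2}$ & 0.11\\
2   & $5.4\cdot10^{-3}$ & 0.041\\
3   & $7.1\cdot10^{-4}$ & 0.0057\\
\hline
\end{tabular}
\end{center}
\caption{\em Eq~(\ref{e:simple}) for $N_c=3$, rounded upwards. The limits hold for every $t$ and for every $\q\qb\g$ configuration with the gluon alone on one side of the gap.}
\label{t:b}
\end{table}

The refined bound can be considerably stronger. As an example take the limiting configuration in ref~\cite{fgh}, a symmetric pair with opening angle $110^\circ$, and let the gap cover the first unit of rapidity in the opposite hemisphere. Then $\Delta=1$ and $d=\tan27.5^\circ=0.521$. The two slopes in Eq~(\ref{e:slopes}) are 0.012 and 0.34. To first order in $t$ the exact result is $P_1=0.012\,t$, and Theorem 1 gives $P_1\le0.015\,t$. The gap itself is destroyed at the much larger rate 3.34.

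The event numbers in ref~\cite{fgh} correspond to an excess of 1--3 per mille. They refer to a gap of one unit among charged hadrons, and are not excluded by Table~\ref{t:b} alone. A hadronic gap need not coincide with a partonic one, and a comparison with those numbers, or with the LEP data, requires a fragmentation model. What the bound does provide is a test of any reconnection model at the parton level. If the model isolates gluon systems across a gap more often than Eq~(\ref{e:main}) allows, the excess cannot be attributed to singlets produced by the soft gluon cascade. It must come from the hard matrix element, from corrections beyond this approximation, or from colour exchange across the gap.

The reverse question arises for two singlets produced at one point, such as an energetic W pair when the W lifetime is neglected. If each decay system starts on its own side, Eq~(\ref{e:allreps}) with $R_0=1$ gives
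\begin{equation}
P-P_1\le\frac{1-P}{e^{2\Delta}-1}.
\end{equation}
This limits, to all orders, the probability that the cascade leaves the gap empty and yet forces a colour connection across it.

\section{Conclusions}

We have replaced the assumed singlet probability in the gap signal of ref~\cite{fgh} by results derived from the soft gluon cascade with exact colour. A parton system behind a gap changes its representation only through multipole radiation into the other side. The same multipoles radiate into the gap at a rate which is at least $e^{2\Delta}-1$ times larger. A sum rule shows that at most $2/7$ of the multipole radiation from an octet leaves a singlet behind, for any number of partons.

Together these facts give the bound~(\ref{e:main}), with the best possible constant. The factor $e^{-2\Delta}$, known from lowest order, thus persists to all orders. The growth of the cascade cannot compensate for it.

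For wide gaps at fixed cutoffs the singlet rate is given by Eq~(\ref{e:as1}). The singlet fraction among gap events tends to 0 for a short cascade and to 1 for a long one, with the transition at $N_ct=2$. A constant fraction $1/8$ is obtained in neither case.

\end{document}
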